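# Run lengths in the 1d Random Field Ising Model with long range interaction: a proof without contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising chain with ferromagnetic couplings $n^{-2+\alpha}$, $\alpha\in[0,\frac12]$, in a subgaussian random field of strength $\theta$. Cassandro, Orlandi and Picco proved that, at low temperature and small $\theta$, typical runs of equal spins have length $\theta^{-2/(1-2\alpha)}$ up to logarithms when $\alpha<\frac12$, and length exponential in $\theta^{-2}$ when $\alpha=\frac12$. We give a short, self-contained proof in which contours are replaced by the flip of a single interval. It needs no large nearest neighbour coupling, holds at higher temperatures, and improves the lower bound. For $\alpha=\frac12$ it controls all the runs in an exponentially large volume.

*AMS Mathematics Subject Classification:* 60K35, 82B20, 82B44.
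*Key words:* long range interaction, random field, Imry–Ma length.

## 1 Introduction

We study an Ising chain in which two spins at distance $n$ are coupled by $J(n)=n^{-2+\alpha}$, $\alpha\in[0,\frac12]$, and each spin feels an independent centered field of strength $\theta$. Reversing an interval of $\ell$ aligned spins costs an energy of order $\ell^\alpha$ (or $\log\ell$ if $\alpha=0$), while the field on that interval is of order $\theta\sqrt\ell$. Following Imry and Ma [10], one expects the spins to be arranged in runs whose length makes these two quantities comparable.

Without the field, the chain orders at low temperature for $\alpha\in[0,1)$, as shown by Dyson [8] and by Fröhlich and Spencer [9]. With the field, Aizenman and Wehr [1] proved that the Gibbs measure is unique for $\alpha\le\frac12$. For $\alpha>\frac12$ order survives a weak field. This was proved in [5] for $\alpha<\log_2 3-1$ and $J(1)$ large, and by Ding, Huang and Maia [7] without these restrictions.

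The Imry–Ma prediction for $\alpha\le\frac12$ was established by Cassandro, Orlandi and Picco [6], after a related analysis of the Kac model [4]. Theirs is the only earlier proof known to us. Its difficult half is the lower bound on the length of the runs. That bound uses the triangles and contours of Cassandro, Ferrari, Merola and Presutti [3], with their energy and entropy theorems. It also uses concentration inequalities for ratios of partition functions, one for each size of triangle in a contour.

In this paper we obtain the main theorems of [6] without these tools. To exclude short runs from a volume, it is not necessary to estimate the probability of a *given* short run. Starting from one, we move to a shorter neighbouring run for as long as we can. We stop nearby, at a run which is no longer than its two neighbours, and so we find three consecutive intervals of equal length with alternating signs. Flipping the second or the third of them lowers the interaction energy, whatever the other spins are. Since only an interval is flipped, the field enters through a sum of independent variables, and the entropy is just a number of intervals. Apart from the definition of a Gibbs measure, we use only the Chernoff bound and the central limit theorem.

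Several ingredients have earlier sources. Our upper bound is the block argument of [6, Section 3], with simpler probability estimates. The pattern of three intervals, and the principle of erasing the shortest droplet first, are in [3, Section 1 and Lemma 2.1]. There only the middle interval is flipped, which works when $J(1)$ is large or, by [2], when $\alpha<0.27$. Adding the effects of two opposite deformations is a familiar device, used for instance by Pfister [11] for continuous symmetries. Our contribution is the descent to a locally shortest run, which makes contours unnecessary, together with the two-flip inequality of Lemma 4.2.

## 2 Model, notations and main results

### 2.1. The model

Let $(h_i)_{i\in\mathbb Z}$ be i.i.d. centered random variables on $(\Omega,\mathcal A,\mathbb P)$, with variance $v^2>0$, such that
$$\mathbb E[e^{th_0}]\le e^{t^2/2}\qquad\text{for all }t\in\mathbb R. \tag{2.1}$$
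This includes the Bernoulli, Gaussian and subgaussian fields of [6]. Fix $\alpha\in[0,\frac12]$ and any $J(1)\ge1$, and let $J(n)=n^{-2+\alpha}$ for $n\ge2$. For disjoint $A,B\subset\mathbb Z$, with $A$ finite, put
$$J(A,B)=\sum_{i\in A}\sum_{j\in B}J(|i-j|),\qquad S_A=\sum_{i\in A}h_i .$$

For a finite $\Lambda\subset\mathbb Z$ and $\sigma\in\{-1,+1\}^{\mathbb Z}$, the Hamiltonian is
$$H_\Lambda(\sigma)=\sum_{\{i,j\}\cap\Lambda\ne\emptyset}J(|i-j|)(1-\sigma_i\sigma_j)-\theta\sum_{i\in\Lambda}h_i\sigma_i ,$$
where the first sum is over unordered pairs of distinct sites. The measure $\mu_\Lambda^\eta$ gives weight proportional to $e^{-\beta H_\Lambda(\sigma)}$ to each $\sigma$ equal to $\eta$ outside $\Lambda$.

Throughout, $\mu$ denotes any infinite volume Gibbs measure for these specifications. It may also be any $\mu^\eta_\Lambda$ with $\Lambda$ large enough to contain the finitely many intervals flipped in the proofs. This requirement on $\Lambda$ depends neither on $\omega$ nor on $\eta$.

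Flipping all the spins in a finite interval $I$ lowers the energy by
$$D_I(\sigma)=D_I^0(\sigma)-2\theta\sum_{i\in I}h_i\sigma_i,\qquad D^0_I(\sigma)=-2\sum_{i\in I}\sum_{j\notin I}J(|i-j|)\sigma_i\sigma_j. \tag{2.2}$$
Given the spins outside $I$, the probability of $\sigma_I$ is $e^{-\beta D_I(\sigma)}$ times that of $-\sigma_I$. Summing over the $\sigma_I$ for which $D_I\ge t$ gives
$$\mu[D_I\ge t]\le e^{-\beta t}. \tag{2.3}$$
No other property of $\mu$ will be used.

Interaction energies will be measured by
$$\phi(\ell)=\sum_{n=1}^{\ell}nJ(n)\ge1 .$$
This is of order $\ell^\alpha$ if $\alpha>0$, and of order $1+\log\ell$ if $\alpha=0$. The elementary bounds we need are in Lemma 5.1.

### 2.2. Main result

A *run* of $\sigma$ is a maximal interval, possibly infinite, on which $\sigma$ is constant. For $\alpha<\frac12$ set
$$a=\frac1{1-2\alpha},\qquad \xi=\begin{cases}\theta^{-2a},&0<\alpha<\frac12,\\ \theta^{-2}\left(\log\frac1\theta\right)^2,&\alpha=0.\end{cases}$$
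The positive constants $c_1,c_2,C$ depend only on $\alpha$ and on the law of $h_0$. The threshold $\theta_0>0$ may also depend on $J(1)$.

**Theorem 2.1.** *Let $\alpha\in[0,\frac12)$. There are $\theta_0,c_1,c_2$ with the following property. Let $0<\theta\le\theta_0$,*
$$\log\tfrac1\theta\le g\le\tfrac1\theta,\qquad \beta\ge30\,a\,g,$$
*and let $V$ be an interval with $|V|\le e^g\xi$. Then, on an event of $\mathbb P$-probability larger than $1-e^{-g}$, every $\mu$ gives probability larger than $1-e^{-g}$ to the configurations in which each run $\mathcal L$ meeting $V$ satisfies*
$$c_1\,g^{-a}\,\xi\le|\mathcal L|\le c_2\,g\,\xi. \tag{2.4}$$

**Theorem 2.2.** *Let $\alpha=\frac12$. There are $\theta_0,c_2$ with the following property. Let $0<\theta\le\theta_0$,*
$$3\le g\le\frac1{192\,\theta^2},\qquad\beta\ge12\,g,$$
*and let $V$ be an interval with $|V|\le e^g$. Then the conclusion of Theorem 2.1 holds with (2.4) replaced by*
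$$e^{g}\le|\mathcal L|\le e^{c_2/\theta^2}. \tag{2.5}$$

Both theorems follow from Propositions 3.1 and 4.1. The parameters are chosen at the end of Section 4.

**Remark 2.3.** These statements contain Theorems 2.1 and 2.2 of [6]. There $J(1)$ is large and $\beta\ge\zeta/(2^8\theta^2)$, with $\zeta=3-2^{1+\alpha}>0$. For small $\theta$ this implies our condition on $\beta$ in each of the following cases.

- For $0<\alpha<\frac12$, take $g=(\log\frac1\theta)(\log\log\frac1\theta)$. The volume, the probabilities and the upper bound are those of [6]. The lower bound of [6] is $c_1(\log\frac1\theta)^{-2a}(\log\log\frac1\theta)^{-a}\xi$, and ours is larger by a factor $(\log\frac1\theta)^a$.
- For $\alpha=0$, take $g=\log(\frac1\theta\log\frac1\theta)$, as in [6]. Up to constants, (2.4) reads $\log\frac1\theta\lesssim\theta^2|\mathcal L|\lesssim(\log\frac1\theta)^3$. In [6] the lower bound is a constant, and the volume is only of order $e^g\theta^{-2}$.
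- For $\alpha=\frac12$, take $g=\zeta/(12\cdot2^8\theta^2)$. The choice $V=\{0\}$ gives the result of [6], which concerns the run through the origin. Theorem 2.2 extends it to all runs in a volume of size $e^g$.

## 3 The upper bound

Let $\mathcal R(V,L)$ be the set of configurations in which some run meeting $V$ has length larger than $L$.

**Proposition 3.1.** *Let $\alpha\in[0,\frac12]$. There are $\theta_0$ and $C$ with the following property. Let $0<\theta\le\theta_0$, $\beta>0$, $u\ge1$, let $V$ be a finite interval, and set*
$$L_{\max}=\begin{cases}Cu\,\xi,&\alpha<\frac12,\\ u\,e^{C/\theta^2},&\alpha=\frac12.\end{cases}$$
*There is an event $\Omega_1$ with $\mathbb P[\Omega_1]\ge1-4|V|e^{-u}$ on which every $\mu$ satisfies*
$$\mu[\mathcal R(V,L_{\max})]\le4|V|e^{-2\beta}.$$

**Proof.** A *block* is an interval of length $n$, with $n$ chosen below. We say that a block $\Delta$ *opposes* the sign $\tau$ if $\tau\theta S_\Delta\le-7\phi(n)$. If in addition $\sigma\equiv\tau$ on $\Delta$, then (2.2) and Lemma 5.1(b) give
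$$D_\Delta(\sigma)\ge-12\phi(n)+14\phi(n)\ge2.$$
Hence, by (2.3),
$$\mu[\sigma\equiv\tau\text{ on }\Delta]\le e^{-2\beta}\qquad\text{if $\Delta$ opposes $\tau$}. \tag{3.1}$$

Suppose that, for each $\tau$, a block opposes $\tau$ with probability at least $p>0$. Let $M=\lceil u/p\rceil$. For each $x\in V$, consider the two intervals of length $Mn$ with endpoint $x$, and cut each into $M$ blocks. Let $\Omega_1$ be the event that each of these intervals contains, for each $\tau$, a block opposing $\tau$. By independence,
$$\mathbb P[\Omega_1^c]\le4|V|(1-p)^M\le4|V|e^{-u}.$$

A run through $x$ of length larger than $2Mn$ contains one of the two intervals attached to $x$. On $\Omega_1$ we apply (3.1) once for each interval and each sign, and obtain
$$\mu[\mathcal R(V,2Mn)]\le4|V|e^{-2\beta}.$$
Since $2Mn\le4un/p$, it remains to choose $n$ and $p$ with $4un/p\le L_{\max}$. In each case $n\to\infty$ as $\theta\downarrow0$, and we use Lemma 5.1(a) with $\theta$ small.

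*Case $\alpha<\frac12$.* If $\alpha>0$, take $n=\lceil(14/(\alpha v))^{2a}\xi\rceil$, so that $\phi(n)\le2n^\alpha/\alpha$. If $\alpha=0$, take $n=\lceil(21/v)^2\xi\rceil$, so that $\phi(n)\le3\log\frac1\theta$. Either way $7\phi(n)\le\theta v\sqrt n$. By the central limit theorem, $\mathbb P[\tau S_\Delta\le-v\sqrt n]$ tends to $0.158\ldots$, so we may take $p=\frac17$.

*Case $\alpha=\frac12$.* Since $h_0$ is centered and not constant, there are $\delta,r>0$ with $\mathbb P[\tau h_0\le-\delta]\ge r$ for both signs $\tau$. Take $n=\lceil(28/(\delta\theta))^2\rceil$. Then $7\phi(n)\le28\sqrt n\le\theta\delta n$. Thus $\Delta$ opposes $\tau$ as soon as $\tau h_i\le-\delta$ for all $i\in\Delta$. We may take $p=r^n$, and $4n/p\le e^{C/\theta^2}$ for a suitable $C$. ∎

## 4 Lower bound

Let $\mathcal V(V,L)$ be the set of configurations in which some run meeting $V$ has length at most $L$. Put
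$$q(L)=\min_{1\le\ell\le L}\frac{\phi(\ell)^2}{\ell}.$$

**Proposition 4.1.** *Let $\alpha\in[0,\frac12]$ and $\theta,\beta>0$. Let $L\ge1$ be an integer and $V$ a finite interval. There is an event $\Omega_2$ with*
$$\mathbb P[\Omega_2]\ge1-6|V|L^3e^{-q(L)/(32\theta^2)}$$
*on which every $\mu$ satisfies*
$$\mu[\mathcal V(V,L)]\le3|V|L^3e^{-\beta/2}.$$

The proof rests on a deterministic inequality.

**Lemma 4.2.** *Let $I_-,I,I_+$ be consecutive intervals of the same length $\ell$, listed from left to right. If $\sigma\equiv\tau$ on $I_-\cup I_+$ and $\sigma\equiv-\tau$ on $I$, then*
$$D^0_I(\sigma)+D^0_{I_+}(\sigma)\ge2\phi(\ell).$$

**Proof.** Since $D^0$ is even in $\sigma$, we may assume $\tau=+1$. Let $A$ be the half line to the left of $I$, and $B$ the half line to the right of $I_+$. For $j\in A\cup B$ set $w_j=J(I,\{j\})-J(I_+,\{j\})$. By (2.2),
$$D^0_I+D^0_{I_+}=4J(I,I_+)+2\sum_{j\in A\cup B}w_j\sigma_j .$$

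As $J$ is decreasing, $w_j\ge0$ on $A$ and $w_j\le0$ on $B$. The translation by $\ell$ maps the pair $(I,A)$ to $(I_+,A\cup I)$, so
$$\sum_{j\in A}|w_j|=J(I_+,A\cup I)-J(I_+,A)=J(I,I_+).$$
By reflection, the sum of $|w_j|$ over $B$ has the same value. Therefore
$$D^0_I+D^0_{I_+}=2\sum_{j\in A\cup B}\big(|w_j|+w_j\sigma_j\big).$$

All the terms are nonnegative. Keeping those with $j\in I_-$, where $\sigma_j=+1$, we get
$$D^0_I+D^0_{I_+}\ge4\sum_{j\in I_-}\sum_{i\in I}\big[J(i-j)-J(i-j+\ell)\big].$$
These terms are again nonnegative. For each $n\le\ell$, exactly $n$ of them have $i-j=n$, and $J(n+\ell)\le J(2n)\le\frac12J(n)$. The right hand side is thus at least $2\sum_{n\le\ell}nJ(n)=2\phi(\ell)$. ∎

**Proof of Proposition 4.1.** Let $\mathcal I$ be the family of intervals of length at most $L$ whose left endpoint is within distance $L^2$ of $V$. Then
$$|\mathcal I|\le|V|(2L^2+1)L\le3|V|L^3.$$

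**Step I: descent.** Let $\sigma\in\mathcal V(V,L)$, and start from a run of length at most $L$ that meets $V$. As long as the current run has a strictly shorter neighbouring run, move to such a neighbour. The lengths decrease strictly, so at most $L$ runs are visited. Their union is an interval of at most $L^2$ sites that meets $V$.

Let $I$ be the last run visited, and let $I_-,I_+$ be the two intervals of length $|I|$ adjacent to it. Both $I$ and $I_+$ belong to $\mathcal I$. The two runs next to $I$ have length at least $|I|$, so they contain $I_-$ and $I_+$, and Lemma 4.2 applies. Hence there is $\Delta\in\{I,I_+\}\subset\mathcal I$ such that
$$\sigma\text{ is constant on }\Delta\qquad\text{and}\qquad D^0_\Delta(\sigma)\ge\phi(|\Delta|). \tag{4.1}$$

**Step II: the field.** Let
$$\Omega_2=\big\{\,4\theta|S_\Delta|\le\phi(|\Delta|)\ \text{ for all }\Delta\in\mathcal I\,\big\}.$$
By (2.1) and the Chernoff bound, $\mathbb P[|S_\Delta|>t]\le2e^{-t^2/(2|\Delta|)}$. Therefore
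$$\mathbb P[\Omega_2^c]\le2|\mathcal I|\,e^{-q(L)/(32\theta^2)}.$$

**Step III: the Gibbs measure.** On $\Omega_2$, (2.2) and (4.1) give
$$D_\Delta(\sigma)\ge\phi(|\Delta|)-2\theta|S_\Delta|\ge\tfrac12\phi(|\Delta|)\ge\tfrac12 .$$
Thus $\mathcal V(V,L)\subset\bigcup_{\Delta\in\mathcal I}\{D_\Delta\ge\frac12\}$. By (2.3), this union has $\mu$-probability at most $|\mathcal I|e^{-\beta/2}$. ∎

### Choice of the parameters: proof of Theorems 2.1 and 2.2

Suppose that $u\ge1$ and an integer $L\ge1$ satisfy
$$\beta\ge2u,\qquad q(L)\ge32\theta^2u,\qquad10|V|L^3e^{-u}<e^{-g}. \tag{4.2}$$
By Propositions 3.1 and 4.1, $\mathbb P[\Omega_1\cap\Omega_2]>1-e^{-g}$. On this event, with $\mu$-probability larger than $1-e^{-g}$, every run meeting $V$ satisfies
$$L+1\le|\mathcal L|\le L_{\max}. \tag{4.3}$$

In each case below the first condition in (4.2) is the hypothesis on $\beta$, and we check the other two. We take $\theta_0$ small, so that in particular $g\ge3$. The bounds on $q(L)$ come from Lemma 5.1(c).

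• **$0<\alpha<\frac12$.** Take $u=15ag$ and $L=\lfloor(32\theta^2u)^{-a}\rfloor$. Since $g\le1/\theta$, we have $L\ge1$. Also $q(L)\ge L^{-1/a}\ge32\theta^2u$. Finally $L\le\xi\le\theta^{-3a}\le e^{3ag}$, so
$$10|V|L^3e^{-u}\le10\,e^{g+12ag-15ag}\le10\,e^{-2g}<e^{-g}. \tag{4.4}$$
Now (4.3) gives (2.4).

• **$\alpha=0$.** Here $a=1$. Take $u=15g$ and $L=\lfloor\xi/(128u)\rfloor$. Since $g\le1/\theta$, we have $L\ge1/\theta$ for small $\theta$. Hence
$$q(L)\ge\frac{(\log L)^2}{4L}\ge\frac{32u\,(\log\frac1\theta)^2}{\xi}=32\theta^2u.$$
Again $L\le\xi\le\theta^{-3}\le e^{3g}$, so (4.4) holds, and (4.3) gives (2.4).

• **$\alpha=\frac12$.** Take $u=6g$ and $L=\lfloor e^g\rfloor$. Then $q(L)\ge1\ge32\theta^2u$ and $10|V|L^3e^{-u}\le10e^{-2g}<e^{-g}$. Since $u\le\theta^{-2}$, we have $L_{\max}\le e^{(C+1)/\theta^2}$, and (4.3) gives (2.5). ∎

## 5 Appendix: Elementary bounds on the interaction

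**Lemma 5.1.** *Let $\alpha\in[0,\frac12]$, and let $\ell,L\ge1$ be integers.*

*(a) $\phi(\ell)\ge\ell^\alpha$. Moreover $\phi(\ell)\le J(1)+\ell^\alpha/\alpha$ if $\alpha>0$, and $\phi(\ell)\le J(1)+\log\ell$ if $\alpha=0$.*

*(b) For every interval $I$ of length $\ell$ and every $\sigma$, $|D^0_I(\sigma)|\le12\phi(\ell)$.*

*(c) $q(L)\ge L^{2\alpha-1}$. If $\alpha=0$, also $q(L)\ge(\log L)^2/(4L)$.*

**Proof.** (a) Each of the $\ell$ terms of $\phi(\ell)$ is at least $\ell^{\alpha-1}$. The terms with $n\ge2$ add up to at most $\int_1^\ell x^{\alpha-1}dx$.

(b) There are $2\min(n,\ell)$ pairs $i\in I$, $j\notin I$ at distance $n$. Hence
$$|D_I^0|\le2J(I,I^c)=4\phi(\ell)+4\ell\sum_{n>\ell}n^{\alpha-2}\le4\phi(\ell)+\frac{4\ell^\alpha}{1-\alpha}\le12\phi(\ell).$$

(c) The first bound follows from (a), because $2\alpha-1\le0$. If $\alpha=0$, then
$$\phi(\ell)\ge1+\frac12\sum_{n=2}^\ell\frac1{n-1}\ge\frac12(2+\log\ell),$$
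and $x\mapsto(2+\log x)^2/x$ is decreasing on $[1,\infty)$. ∎
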